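\documentclass[11pt,a4paper]{article}
\usepackage{amsthm,amsmath,amssymb,mathrsfs}
\usepackage{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{examples}[theorem]{Examples}
\newtheorem{assumption}[theorem]{Assumption}
\DeclareMathOperator{\diverg}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}
\title{Differential equations with discontinuous coefficients\\ beyond Doss' transformation}
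\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct weak solutions, from every starting point, to differential equations in $\R^n$ driven by fractional Brownian motion with any Hurst index $H>\frac12$. The coefficient is only bounded and measurable. It is assumed to be elliptic and to have bounded divergence with respect to some weight. For coefficients of bounded variation the solutions are variability solutions in the sense of Hinz, T\"olle and Viitasaari, outside a set of starting points of dimension at most $n-2$. No curl-free condition is needed. A companion result treats arbitrary H\"older drivers. We also show that the divergence condition cannot be omitted: there is a symmetric, H\"older continuous coefficient of bounded variation, arbitrarily close to the identity, for which no weak solution starts at the origin.
\end{abstract}

{\small\tableofcontents}

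\section{Introduction}

We study the existence of solutions to
\begin{equation}\label{E:eq}
X_t=x+\int_0^t\sigma(X_u)\,dY_u,\qquad t\in[0,T],
\end{equation}
in $\R^n$, $n\ge2$, where $\sigma:\R^n\to\R^{n\times n}$ is bounded and may be discontinuous. In most of the article $Y$ is a fractional Brownian motion $B$ with Hurst index $H\in(\frac12,1)$.

Hinz, T\"olle and Viitasaari \cite{HTV} gave a meaning to \eqref{E:eq} for $\sigma\in BV_{\loc}$ through a condition on $X$ called variability. They solved the equation when $\sigma^{-1}$ is the Jacobian matrix of a bi-Lipschitz map $g$. In that case the solution is explicit, $X=g^{-1}(g(x)+Y-Y_0)$. This curl-free structure is rigid: it excludes even $\sigma=aI$ with a nonconstant scalar $a$. The main obstacle to going further, posed as an open problem in \cite[Section 1.2]{HTV}, is to prove variability for a process that is only known as an integral.

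We obtain existence and variability without the curl-free structure, and existence without any $BV$-regularity (Theorem \ref{T:main}). We require instead that $\diverg(\rho\sigma)$ is bounded for some measurable weight $\rho$. One might hope that ellipticity alone suffices. Theorem \ref{T:counter} shows that it does not.

\subsection{Related literature}

For $n=1$ discontinuous coefficients can be handled by the Lamperti transform, \cite{GLT,TV}. For $n\ge2$ the only existence results for \eqref{E:eq} with discontinuous $\sigma$ that we know of are \cite[Theorems 3.24, 3.25 and Corollary 3.26]{HTV}. The sequels \cite{HTV22,HTV25} extend the theory of compositions and integrals.

For $\delta$-H\"older coefficients, solutions exist if $\delta>\frac{1-H}{H}$ by Young's theory and compactness, \cite{LCL}. Matsuda and Perkowski \cite{MP} defined $\int f(B)\,dB$ for bounded $f$ by stochastic sewing and lowered the regularity needed for uniqueness. Matsuda and Mayorcas \cite{MM} proved pathwise uniqueness for elliptic $\sigma$ and $\delta>\frac1{2H}$, with weak existence in the range $\delta>\frac{1-H}H$. These methods compare $X$ over short times with a linear image of $B$, which requires continuity of $\sigma$.

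\subsection{Brief description of the approach}

We prove estimates for smooth coefficients that do not depend on their smoothness. Since $H>\frac12$, the noise $\dot B$ is a superposition of independent Ornstein--Uhlenbeck processes; see \cite{CC} for a related Markovian representation. Adding these processes to the state gives a kinetic Fokker--Planck equation, for which the divergence condition yields an energy inequality. Integrals along $X$ are then controlled by a Feynman--Kac bound of the type used for particle systems, \cite{KL}.

To start from a single point we need a bound for the density. We follow the scheme of Nash \cite{Nash}, but the energy only controls derivatives in the noise variables. The gain in space comes from a positive definite tensor of moments whose divergence is small, as in Serre's compensated integrability \cite{Serre}; see also \cite{GRS}. We need a version that tolerates errors in $W^{-1,p}$ and prove it by heat flow. A related use of heat flow and $1$-homogeneous convex functions appears in \cite{GR}.

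The result for deterministic drivers combines the almost everywhere point of view of \cite{Ambrosio} with a smoothing argument from the theory of unbounded rough drivers, \cite{BG}. In the counterexample, oscillations of $\sigma$ generate a strong inward drift. We compute it by conditioning with a time lag, a device borrowed from shifted stochastic sewing, \cite{MP}.

\subsection{Structure of the article}

Section \ref{S:results} contains definitions and results. The a priori estimates are proved in Section \ref{S:apriori}, the existence theorems in Section \ref{S:exist} and the nonexistence theorem in Section \ref{S:counter}. Two appendices contain auxiliary inequalities.

The divergence of a matrix field is taken column by column, and $p'$ is the exponent conjugate to $p$. We write $[\cdot]_\gamma$ for the H\"older seminorm and $[\varphi]_{\beta,1}=\iint_{[0,T]^2}|\varphi_t-\varphi_u||t-u|^{-1-\beta}\,du\,dt$. The space $\cC_b^\infty$ consists of the smooth functions that are bounded together with all derivatives. A dyadic number is an integer power of $2$.

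\section{Systems of differential equations}\label{S:results}

\subsection{Notions of solution}

We recall what is needed from \cite{HTV}. Let $\sigma$ be bounded with entries in $BV_{\loc}(\R^n)$, and let $\|D\sigma\|$ be the sum of the total variations of their gradient measures. For $s\in(0,1)$ a continuous path $X$ is \emph{$(s,1)$-variable} if
\[
\int_0^T\int_{\mathcal U}|X_t-z|^{-n+1-s}\,\|D\sigma\|(dz)\,dt<\infty
\]
for some bounded open $\mathcal U\supset X([0,T])$. Then $\sigma$ has an approximate limit at $X_t$ for a.e.\ $t$, which defines $\sigma(X)$. If also $X\in\cC^\alpha$, then $[\sigma(X)]_{\beta,1}<\infty$ for $\beta<\alpha s$, \cite[Proposition 4.4 and Theorem 2.12]{HTV}. The generalized Lebesgue--Stieltjes integral is bilinear, is the usual integral for $Y\in\cC^1$, and satisfies
\begin{equation}\label{E:Zahle}
\Big|\int_0^T\varphi\,dY\Big|\le C\Big(\int_0^T|\varphi_t|\,t^{-\beta}dt+[\varphi]_{\beta,1}\Big)[Y]_\gamma
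\end{equation}
for $\beta,\gamma\in(0,1)$ with $\beta+\gamma>1$, \cite[Proposition 2.11]{HTV}. Integrals over subintervals are defined by multiplying $\varphi$ by an indicator, which increases the bracket by at most $C\|\varphi\|_\infty$. Given $Y\in\cC^\gamma$, a \emph{variability solution} is an $(s,1)$-variable path $X\in\cC^\alpha$ with $\alpha s+\gamma>1$ that satisfies \eqref{E:eq}.

For measurable coefficients we use the forward integral of \cite{RV}. Let $W$ be a two-sided Brownian motion in $\R^n$ and let
$B_t=c_H\int((t-u)_+^{H-1/2}-(-u)_+^{H-1/2})\,dW_u$
be the associated standard fractional Brownian motion. For a bounded Borel function $f$, with values in row vectors or matrices, put
\[
I^\varepsilon_t(f;X)=\int_0^tf(X_u)\,\frac{B_{u+\varepsilon}-B_u}{\varepsilon}\,du,\qquad\varepsilon>0.
\]
We write $I^0(f;X)$ for the Young integral $\int_0^\cdot f(X)\,dB$ when it exists.

\begin{definition}
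A \emph{weak solution} started at $x$ consists of a filtered probability space, an $(\cF_t)_{t\in\R}$-Brownian motion $W$, and an adapted process $X$, a.s.\ H\"older continuous of some order greater than $1-H$, such that $I^\varepsilon(\sigma;X)\to X-x$ uniformly on $[0,T]$ in probability as $\varepsilon\to0$.
\end{definition}

\begin{remark}\label{R:consistent}
$I^\varepsilon(\sigma;X)$ is the integral of $\sigma(X)$ against $\varepsilon^{-1}\int_\cdot^{\cdot+\varepsilon}B_u\,du$, which tends to $B$ in $\cC^\gamma$ for all $\gamma<H$. Suppose that $\sigma\in BV_{\loc}$ is represented by its approximate limits and that $X\in\cC^\alpha$ is $(s,1)$-variable with $\alpha s+H>1$. By \eqref{E:Zahle}, $I^\varepsilon(\sigma;X)$ converges uniformly to the generalized Lebesgue--Stieltjes integral. For adapted processes with such paths the two notions of solution therefore agree.
\end{remark}

\subsection{Solutions for fractional Brownian drivers}

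\begin{assumption}\label{A:main}
The coefficient $\sigma$ is bounded and Borel, and:
\begin{enumerate}
\item[(i)] there is a Borel function $\rho>0$, with $\rho$ and $1/\rho$ bounded, such that $\diverg(\rho\sigma)\in L^\infty$ in the sense of distributions;
\item[(ii)] there are a bi-Lipschitz map $g:\R^n\to\R^n$ and $c>0$ such that $\langle\nabla g(y)\sigma(y)\xi,\xi\rangle\ge c|\xi|^2$ for a.e.\ $y$ and all $\xi$.
\end{enumerate}
\end{assumption}

If $g$ is the identity, (ii) says that $\sigma$ is uniformly positive definite. Symmetry is not required.

\begin{examples}\label{Ex}\mbox{}
\begin{enumerate}
\item[(i)] Suppose that $\nabla f=\sigma(f)$ for a bi-Lipschitz map $f$, as in \cite[Corollary 3.26]{HTV}. Take $g=f^{-1}$ and $\rho=|\det\nabla g|$. Then $\nabla g\,\sigma=I$. Also $\diverg(\rho\sigma)=0$, because $\int\rho\,\nabla\varphi\,\sigma=\int\nabla(\varphi\circ f)=0$ for test functions $\varphi$.
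\item[(ii)] If $\sigma$ satisfies Assumption \ref{A:main}, so does $a\sigma$ for every Borel $a>0$ with $a$ and $1/a$ bounded; use the weight $\rho/a$. This covers $(1+\mathbf 1_{\mathcal O})\sigma_0$ for any Borel set $\mathcal O$ and any bounded, Lipschitz, uniformly positive definite $\sigma_0$.
\item[(iii)] For $n=2$ and Borel functions $|h_1|,|h_2|\le\frac12$, the coefficient
$\left(\begin{smallmatrix}1&h_2(y_2)\\h_1(y_1)&1\end{smallmatrix}\right)$
satisfies Assumption \ref{A:main} with $\rho=1$.
\end{enumerate}
\end{examples}

\begin{theorem}\label{T:main}
Let $H\in(\frac12,1)$, let $\sigma$ satisfy Assumption \ref{A:main}, and let $x\in\R^n$.
\begin{enumerate}
\item[(i)] There is a weak solution $X$ started at $x$ whose paths are a.s.\ H\"older continuous of every order less than $H$. For some $p>1$ and all $t\in(0,T]$, the law of $X_t$ has a density with $L^p$-norm at most $Ct^{-nH/p'}$.
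\item[(ii)] Suppose in addition that $\sigma\in BV_{\loc}$ and that
\begin{equation}\label{E:moment}
\int_{B(x,1)}|z-x|^{-\kappa}\,\|D\sigma\|(dz)<\infty\quad\text{for some }\kappa>n-2.
\end{equation}
Then a.s.\ $X$ is $(s,1)$-variable for all $0<s<\min(1,\kappa+1+\frac1H-n)$, and $X$ is a variability solution for $\sigma$ and $B$.
\end{enumerate}
\end{theorem}

\begin{remark}
Condition \eqref{E:moment} is the local form of the moment condition in \cite[Corollary 3.26 and Example 3.27]{HTV}, where $\kappa=n-1+s-\frac1H$ and $s>\frac1H-1$. It holds at every $x$ if $\|D\sigma\|(B(x,r))\le Cr^{n-1}$ for small $r$, as for jumps across Lipschitz hypersurfaces. In general it fails only on a set of Hausdorff dimension at most $n-2$. Indeed, where it fails, the upper $\kappa$-density of $\|D\sigma\|$ is infinite for every $\kappa>n-2$, and this happens only on an $\mathcal H^\kappa$-null set, \cite[Theorem 2.56]{AFP}.
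\end{remark}

\subsection{Solutions for H\"older drivers}

For almost every starting point one can do without randomness, ellipticity, and any hypothesis on the occupation measure of the driver.

\begin{theorem}\label{T:det}
Let $\sigma\in BV_{\loc}\cap L^\infty$ with $\|D\sigma\|(\R^n)<\infty$, and suppose that Assumption \ref{A:main}(i) holds with $\diverg(\rho\sigma)=0$. Let $Y\in\cC^\gamma$ with $\gamma\in(\frac12,1)$, let $s\in(0,1)$ and $0<\alpha<2-\frac1\gamma$. For a.e.\ $x$ there is an $(s,1)$-variable path $X\in\cC^\alpha$ such that $[\sigma(X)]_{\beta,1}<\infty$ for some $\beta>1-\gamma$ and \eqref{E:eq} holds. In particular, if $\gamma>\frac{\sqrt5-1}2$, variability solutions exist for a.e.\ $x$.
\end{theorem}

\subsection{A nonexistence result}

Assumption \ref{A:main}(i) cannot be omitted from either part of Theorem \ref{T:main}.

\begin{theorem}\label{T:counter}
Let $H\in(\frac12,1)$, $0<\delta<\frac{1-H}{2H}$ and $\varepsilon>0$. There is a symmetric $\delta$-H\"older coefficient $\sigma:\R^2\to\R^{2\times2}$, smooth away from the origin and with $|\sigma-I|\le\varepsilon$, for which no weak solution started at $0$ exists on any interval $[0,T]$. If $\delta<\frac{1-H}{4H}$, one can also arrange that $\nabla\sigma\in L^1(\R^2)$ and that \eqref{E:moment} holds at $0$.
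\end{theorem}

Adding an identity block gives examples in every dimension $n\ge2$. By Remark \ref{R:consistent}, the $BV$-example has no adapted variability solution.

\begin{remark}
We do not prove uniqueness, nor that the solution in Theorem \ref{T:main} is a function of $B$. Theorem \ref{T:counter} concerns adapted solutions. It leaves open whether general elliptic $\delta$-H\"older coefficients admit solutions for $\frac{1-H}{2H}\le\delta\le\frac{1-H}H$.
\end{remark}

\section{A priori estimates}\label{S:apriori}

In this section $T=1$, $x=0$, and $\sigma,\rho\in\cC_b^\infty$ satisfy
\begin{equation}\label{E:structure}
K_0^{-1}\le\rho\le K_0,\qquad|\sigma|+|\diverg(\rho\sigma)|\le K_0,\qquad\langle\sigma\xi,\xi\rangle\ge K_0^{-1}|\xi|^2.
\end{equation}
We put $A=\rho\sigma$. Constants depend only on $n$, $H$, $K_0$ and indicated parameters.

\begin{proposition}\label{P:apriori}
There is $p\in(1,2)$, depending only on $n,H,K_0$, such that the Young solution $X$ of \eqref{E:eq} with $Y=B$ has the following properties. Let $\varphi\ge0$ be continuous with compact support.
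\begin{enumerate}
\item[(i)] $\E\varphi(X_t)\le Ct^{-nH/p'}\|\varphi\|_{p'}$ for $0<t\le1$.
\item[(ii)] For $f\in\cC_b^\infty$ with $|f|\le1$, $q\ge2$, $\varepsilon\in[0,1]$, dyadic $\Lambda\ge1$ and $0\le t_1<t_2=t_1+h\le1$,
\[
\big\|I^\varepsilon_{t_2}(f;X)-I^\varepsilon_{t_1}(f;X)\big\|_{L^q(\PP)}\le C_q\Lambda^{\frac12-H}h^{\frac12}\log\frac2h+C_q\Lambda^{1-H}\int_{t_1}^{t_2}\|f(X_t)\|_{L^{2q}(\PP)}\,dt.
\]
\item[(iii)] For $q\in(1,\infty)$, $R\ge1$ and dyadic $\theta\le\frac12$,
\[
\PP\Big(\int_\theta^{2\theta}\varphi(X_t)\,dt>R^2\theta^{1-nH/q}\|\varphi\|_q\Big)\le C_qR^{1-p}.
\]
\end{enumerate}
\end{proposition}

\subsection{Markovian approximation and energy inequality}

We have $H(2H-1)|t|^{2H-2}=c\int_0^\infty e^{-\lambda|t|}\lambda^{1-2H}d\lambda$ for a constant $c>0$. Given $N\ge1$, divide each interval $[2^j,2^{j+1})$, $|j|\le N$, into $N$ equal parts. Let $\lambda_i$ be the left endpoint of the $i$th part and $c_i^2$ the integral of $c\lambda^{1-2H}$ over it. For dyadic $\Lambda$,
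\begin{equation}\label{E:modes}
\sum_{\lambda_i<\Lambda}c_i^2\le C\Lambda^{2-2H},\qquad
\sum_{\lambda_i\ge\Lambda}\frac{c_i^2}{\lambda_i}\le C\Lambda^{1-2H},\qquad
\sum_{\Lambda\le\lambda_i<2\Lambda}c_i^2\ge C^{-1}\Lambda^{2-2H},
\end{equation}
the last inequality for $1\le\Lambda\le2^N$.

Let $\zeta^i$ be independent stationary Ornstein--Uhlenbeck processes in $\R^n$ with covariance $e^{-\lambda_i|t|}I$, and let $B^N_t=\int_0^t\sum_ic_i\zeta^i_u\,du$. The covariance of $\dot B^N$ is bounded by $C|t|^{2H-2}$ and converges to $H(2H-1)|t|^{2H-2}I$. Hence $B^N\to B$ in law in $\cC^\gamma([0,2])$ for $\gamma<H$.

Until the end of this section $X$ denotes the solution of $\dot X=\sigma(X)\dot B^N$, with $X_0$ an independent centered Gaussian vector of covariance $2^{-2NH}I$. By continuity of the Young solution map, \cite{LCL}, the pair $(X,B^N)$ converges in law in $\cC^\gamma$ to the pair in Proposition \ref{P:apriori}. It thus suffices to prove the proposition for $(X,B^N)$ at times $t,t_1,\theta\ge2^{-N}$, uniformly in $N$. The case $t_1=0$ of the limit follows by Fatou's lemma.

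Let $b=\sum_{\lambda_i<1}c_i\zeta^i$ and $M=1+\sup_{[0,1]}|b|$. The Gaussian process $b$ satisfies $\E|b_t|^2\le C$ and $\E|b_t-b_u|^2\le C|t-u|$. Therefore
\begin{equation}\label{E:M}
\E e^{kM}\le C_k\qquad\text{for all }k.
\end{equation}
We condition on the path $b$. Then $(X,\zeta)$, where $\zeta=(\zeta^i)_{\lambda_i\ge1}$, is a Markov process. Denote its state by $(y,z)$ and the standard Gaussian law of $\zeta_t$ by $\mu$. With sums over $\lambda_i\ge1$, put
\[
v(z)=\sum c_iz_i,\quad S=\sum\lambda_i(z_i\cdot\nabla_{z_i}-\Delta_{z_i}),\quad\Gamma(u)=\sum\lambda_i|\nabla_{z_i}u|^2,\quad\mathfrak m=\rho\,dy\otimes\mu.
\]
Consider potentials $\Phi=h_0(t,y)+\sum h_i(t,y)\cdot z_i$ whose coefficients are piecewise continuous in $t$ with values in $\cC_b^\infty$, and set
\[
[\Phi]_t=\sup_y\Big(|h_0|+\sum|h_i|^2/\lambda_i\Big).
\]
Let $\mathscr C$ be the class of positive smooth functions of $(y,z)$ each of whose derivatives, including the function itself, is for every $k$ bounded by $Ce^{C|z|-k|y|}$ with some $C$.

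\begin{lemma}\label{L:energy}
Start $(X,\zeta)$ at time $t_0$ from the measure $u_{t_0}\mathfrak m$. Let $u_t\mathfrak m$ be the distribution of $(X_t,\zeta_t)$ weighted by $\exp\int_{t_0}^t\Phi(r,X_r,\zeta_r)\,dr$, and let $q\in(1,\infty)$. If $u_{t_0}\in\mathscr C$, then $u_t\in\mathscr C$ and
\begin{equation}\label{E:energy}
\frac d{dt}\int u^q\,d\mathfrak m+c_q\int u^{q-2}\Gamma(u)\,d\mathfrak m\le C_q(M+[\Phi]_t)\int u^q\,d\mathfrak m.
\end{equation}
For any nonnegative $u_{t_0}\in L^q(\mathfrak m)$ we have $\|u_t\|_q\le\exp\big(C_q\int_{t_0}^t(M+[\Phi]_r)\,dr\big)\|u_{t_0}\|_q$.
\end{lemma}

\begin{proof}
Let $d=\rho^{-1}\diverg A$. By reversibility of $\zeta$ and Liouville's formula, $u_t(y,z)$ is the expectation of $u_{t_0}\exp\int(\Phi-d\cdot(b+v))$ along the dynamics run backward from $(y,z)$. The displacement of the backward flow is at most linear in $\sup|\zeta|$, and its derivatives are at most exponential in $\sup|\zeta|$. Hence $\mathscr C$ is preserved, and
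\begin{equation}\label{E:FP}
\rho\,\partial_tu+\diverg_y\big(A(b+v)u\big)+\rho Su=\rho\Phi u.
\end{equation}
Multiply by $q(u+\epsilon)^{q-1}$, integrate by parts and let $\epsilon\to0$. This gives
\[
\frac d{dt}\int u^q\,d\mathfrak m+q(q-1)\int u^{q-2}\Gamma(u)\,d\mathfrak m=\int\big(q\Phi-(q-1)\,d\cdot(b+v)\big)u^q\,d\mathfrak m.
\]
For vectors $k_i$ independent of $z$, Gaussian integration by parts gives
\[
\Big|\int\sum k_i\cdot z_i\,u^q\,d\mu\Big|\le q\Big(\sum\frac{|k_i|^2}{\lambda_i}\Big)^{\frac12}\Big(\int u^q\,d\mu\Big)^{\frac12}\Big(\int u^{q-2}\Gamma(u)\,d\mu\Big)^{\frac12}.
\]
Taking $k_i=qh_i-(q-1)c_id$ and using \eqref{E:modes} we obtain \eqref{E:energy}. The last claim follows by Gronwall's lemma, approximation of $u_{t_0}$ and Fatou's lemma.
\end{proof}

\subsection{An estimate of Nash type}

From now on $u_t$ is the $\mathfrak m$-density of $(X_t,\zeta_t)$ given $b$. It belongs to $\mathscr C$ and solves \eqref{E:FP} with $\Phi=0$. Since $\zeta_t$ has law $\mu$,
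\begin{equation}\label{E:mass}
\int u_t(y,z)\rho(y)\,dy=1\qquad\text{for all }t,z.
\end{equation}

\begin{proposition}\label{P:Nash}
There is $p\in(1,2)$ such that $\E\int u_\theta^p\,d\mathfrak m\le C\theta^{-nH(p-1)}$ for all dyadic $\theta\in[2^{-N},1]$.
\end{proposition}

\begin{proof}
For $p\in(1,2)$, to be fixed in Step 2, put
\[
\cE(t)=\int u_t^p\,d\mathfrak m,\qquad\cD(t)=\int u_t^{p-2}\Gamma(u_t)\,d\mathfrak m,\qquad\vartheta=nH(p-1).
\]
By H\"older's inequality,
\begin{equation}\label{E:Gamma}
\int\Gamma(u_t)^{p/2}\,d\mathfrak m\le\cD(t)^{p/2}\cE(t)^{1-p/2}.
\end{equation}
Fix a dyadic $\Lambda\in[1,2^N]$. Set $\tau=1/\Lambda$, $V=\Lambda^{1-H}$, $Q=e^{-\tau S}$ and $w=Q^2v=\sum c_ie^{-2\lambda_i\tau}z_i$. We assume $V\ge M$. Note that \eqref{E:modes} gives
\begin{equation}\label{E:modes2}
\sum c_i^2\min(1,\Lambda/\lambda_i)\le CV^2.
\end{equation}

\emph{Step 1. Large velocities.} Lemma \ref{L:Gauss}(iv), applied to $u^{p/2}$, gives $\int|w|^2u^p\,d\mathfrak m\le C(V^2\cE+\cD)$ with $C$ independent of $p$. We can therefore fix $K_1$, independent of $p$, such that
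\begin{equation}\label{E:bad}
\int_{\{|w|>K_1V\}}u_t^p\,d\mathfrak m\le\tfrac12\cE(t)+V^{-2}\cD(t).
\end{equation}

\emph{Step 2. Moderate velocities.} Given $z$, let $z'$ be distributed according to the kernel of $Q$. Then $(Qv)(z')=w(z)+V'\eta$, where $\eta=(\eta_1,\dots,\eta_n)$ is standard Gaussian and
\[
V'^2=\sum c_i^2e^{-2\lambda_i\tau}(1-e^{-2\lambda_i\tau}).
\]
By \eqref{E:modes}, $V'$ is comparable to $V$. Define
\[
\beta=b_t+w(z),\quad E_0=Qu(z')-u(z),\quad E_1=\big(Q(vu)-Qv\,Qu\big)(z'),\quad E_2=QSu(z').
\]
Lemma \ref{L:Gauss} and \eqref{E:modes2} give, with $L^p$-norms taken in $(y,z,z')$,
\begin{equation}\label{E:errors}
\|E_0\|_p+V^{-1}\|E_1\|_p+\tau\|E_2\|_p\le C\tau^{1/2}\|\Gamma(u)^{1/2}\|_p.
\end{equation}
Apply $Q$ to \eqref{E:FP} and evaluate at $z'$. Writing $u=u_t(y,z)$, we obtain
\begin{equation}\label{E:smoothed}
\partial_t\big(\rho(u+E_0)\big)+\diverg_y\big(A(\beta+V'\eta)(u+E_0)+AE_1\big)+\rho E_2=0.
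\end{equation}

Let $J=[t_0,t_0+3L]\subset[0,1]$ with $L\ge\tau$. Let $\chi$ be a smooth cutoff in time, supported in $J$ and equal to $1$ on its middle third, with $0\le\chi\le1$ and $|\chi'|\le C/L$. Fix $z$ with $|w(z)|\le K_1V$, so that $|\beta|\le(K_1+1)V$. Multiply \eqref{E:smoothed} by $\tau\chi$, and also by $\tau\chi K_2(V/V')\eta_k$ for $k=1,\dots,n$, and average over $z'$. In the variables $(t/\tau,y/(\tau V))\in\R^{1+n}$ these $n+1$ equations read
\[
\diverg\mathbf T=\diverg\mathbf E+\mathbf g,\qquad
\mathbf T=\chi u\begin{pmatrix}\rho&0\\A\beta/V&K_2A\end{pmatrix}.
\]
Here $\mathbf E$ and $\mathbf g$ vanish for $t\notin J$, and
\[
|\mathbf E|+|\mathbf g|\le C\,\E_{z'}\Big[(1+|\eta|^2)\big(|E_0|+V^{-1}|E_1|+\tau|E_2|\big)\Big]+C\frac\tau Lu.
\]
By \eqref{E:structure} we can fix $K_2$ so large that $\mathbf T$ takes values in a cone $\mathcal K_\epsilon$ as in Appendix \ref{S:div}, with $\epsilon$ depending only on $n,K_0,K_1$. Let $p$ be the exponent of Lemma \ref{L:cone} for this cone, and apply Corollary \ref{C:cone}.

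In the original variables, $e^\Delta$ smooths in space at scale $\tau V=\Lambda^{-H}$. So \eqref{E:mass} and Young's convolution inequality give $\iint|e^\Delta\mathbf T|^p\,dy\,dt\le CL\Lambda^\vartheta$. We integrate the $p$th power of the estimate of Corollary \ref{C:cone} over $\{|w|\le K_1V\}$, use H\"older's inequality in $z'$ together with \eqref{E:errors} and \eqref{E:Gamma}, and add \eqref{E:bad}. The result is
\begin{equation}\label{E:window}
\int\chi^p\cE\,dt\le C\int_J\Big((\tau\cD)^{p/2}\cE^{1-p/2}+(\tau/L)^p\cE+V^{-2}\cD\Big)dt+CL\Lambda^\vartheta.
\end{equation}

\emph{Step 3. Iteration.} Take $L=K_3V^{-2}$ with $K_3\ge1$, and assume $V\ge K_3M$. Then $ML\le1$, and $\tau/L\le1/K_3$ because $H>\frac12$. By \eqref{E:energy} we have $\int_J\cD\le C\cE(t_0)$, and $\cE(t')\le C\cE(t)$ for $t\le t'$ in $J$. Thus \eqref{E:window} gives
\[
\cE(t_0+3L)\le CK_3^{-1/2}\cE(t_0)+C\Lambda^\vartheta.
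\]
Fix $K_3$ such that $CK_3^{-1/2}\le2^{-\vartheta-1}$. For a sufficiently large constant $C_*$ we then have $\cE(0)\le C_*2^{N\vartheta}$ and
\[
\cE(t_0)\le C_*\Lambda^\vartheta\quad\Longrightarrow\quad\cE(t_0+3K_3\Lambda^{2H-2})\le C_*(\Lambda/2)^\vartheta.
\]
Let $\Lambda_0$ be the least dyadic number with $\Lambda_0^{1-H}\ge K_3M$ and $\sum_{\Lambda\ge\Lambda_0}3K_3\Lambda^{2H-2}\le1$, the sum being over dyadic $\Lambda$. Then $\Lambda_0\le CM^{1/(1-H)}$. Apply the implication successively for $\Lambda=2^N,2^{N-1},\dots,\Lambda_0$, or not at all if $2^N<\Lambda_0$. We find $t\le1$ with $\cE(t)\le C_*\Lambda_0^\vartheta$. Hence $\cE(1)\le Ce^{CM}$, and \eqref{E:M} proves the claim for $\theta=1$.

\emph{Step 4. Scaling.} The process $\theta^{-H}X_{\theta t}$ solves an equation of the same kind. Its coefficients $\sigma(\theta^H\cdot)$ and $\rho(\theta^H\cdot)$ satisfy \eqref{E:structure}. Its rates $\theta\lambda_i$ and amplitudes $\theta^{1-H}c_i$ satisfy \eqref{E:modes}, with $2^N$ replaced by $\theta2^N\ge1$ there and in the initial law.

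Let $\tilde u$ be the density of $(X_\theta,(\zeta^i_\theta)_{\lambda_i\ge1/\theta})$ given the paths of all remaining $\zeta^i$. Steps 1--3 give $\E\|\tilde u\|_p^p\le C\theta^{-\vartheta}$. The function $u_\theta$ is the conditional expectation of $\tilde u$ given $b$ and $(\zeta^i_\theta)_{1\le\lambda_i<1/\theta}$. Jensen's inequality finishes the proof.
\end{proof}

\subsection{Proof of the a priori estimates}

\begin{proof}[Proof of Proposition \ref{P:apriori}]
Choose a dyadic $\theta$ with $\theta\le t<2\theta$. Then $\|u_t\|_p\le e^{CM}\|u_\theta\|_p$ by Lemma \ref{L:energy}, and (i) follows from Proposition \ref{P:Nash} and \eqref{E:M}.

For (iii), let $k=R\theta^{-nH}$. The event $\{u_\theta(X_\theta,\zeta_\theta)>k\}$ has probability at most $k^{1-p}\E\|u_\theta\|_p^p\le CR^{1-p}$. Moreover $\|u_\theta\mathbf 1_{\{u_\theta\le k\}}\|_{q'}\le k^{1/q}$. By Lemma \ref{L:energy} with exponent $q'$, the expectation of $\int_\theta^{2\theta}\varphi(X_t)\,dt$ on the complementary event is at most $C_q\theta k^{1/q}\|\varphi\|_q$. Markov's inequality gives (iii), since $R^{1/q-2}\le R^{1-p}$.

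For (ii) we may assume that $f$ is a row vector. Let $\omega(y)=(1+|y|^2)^{1/2}$ and let $\theta\in[2^{-N},\frac12]$ be dyadic. Suppose that $\int_\theta^{2\theta}[\Phi]_t\,dt\le CM$. Since $e^{-\omega}\in L^{p'}(\mathfrak m)$, Lemma \ref{L:energy} and Proposition \ref{P:Nash} give
\[
\E\exp\Big(\int_\theta^{2\theta}\Phi\,dt-\omega(X_{2\theta})\Big)\le C\,\E\big[e^{CM}\|u_\theta\|_p\big]\le C\theta^{-n}.
\]
Consequently there is a random variable $\Xi\ge0$ with
\begin{equation}\label{E:FK}
\int_\theta^{2\theta}\Phi\,dt\le\omega(X_{2\theta})+\Xi,\qquad\|\Xi\|_{L^q(\PP)}\le C_q\log(2/\theta).
\end{equation}
First take $\Phi=(1+\theta^{-1/2})\nabla\omega\,\sigma(b+v)$. Then \eqref{E:FK} becomes
\[
\omega(X_{2\theta})\le(1+\sqrt\theta)\,\omega(X_\theta)+\sqrt\theta\,\Xi.
\]
By \eqref{E:modes}, $\|X_{2^{-N}}\|_{L^q(\PP)}\le C_q2^{-NH}$. Iterating, we get $\|\omega(X_\theta)\|_{L^q(\PP)}\le C_q$ for all dyadic $\theta\in[2^{-N},1]$.

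Next let $[t_1,t_2]\subset[\theta,2\theta]$ and $r\ge0$, and take
\[
\Phi=\pm(h\Lambda^{1-2H})^{-1/2}\,\mathbf 1_{[t_1,t_2]}(t)\,f(y)\sum_{\lambda_i\ge\Lambda}c_ie^{-\lambda_ir}z_i,
\]
which is admissible by \eqref{E:modes}. Then \eqref{E:FK} gives
\begin{equation}\label{E:high}
\Big\|\int_{t_1}^{t_2}f(X_t)\sum_{\lambda_i\ge\Lambda}c_ie^{-\lambda_ir}\zeta^i_t\,dt\Big\|_{L^q(\PP)}\le C_q\Lambda^{\frac12-H}h^{\frac12}\log\frac2h.
\end{equation}
A general interval $[t_1,t_2]\subset[2^{-N},1]$ meets at most three intervals $[\theta,2\theta]$ with $\theta\ge h$, and $\sum_{\theta<h}\sqrt\theta\log\frac2\theta\le C\sqrt h\log\frac2h$. So \eqref{E:high} holds for it as well.

With independent Brownian motions $W^i$ we have
\[
\zeta^i_{t+r}=e^{-\lambda_ir}\zeta^i_t+\sqrt{2\lambda_i}\int_t^{t+r}e^{-\lambda_i(t+r-t')}\,dW^i_{t'}.
\]
By the stochastic Fubini theorem, the last term contributes $\sum_{\lambda_i\ge\Lambda}c_i\sqrt{2\lambda_i}\int k_i\,dW^i$ to $\int_{t_1}^{t_2}f(X_t)\sum_{\lambda_i\ge\Lambda}c_i\zeta^i_{t+r}\,dt$, where
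\[
k_i(t')=\int_{[t_1,t_2]\cap[t'-r,t']}f(X_t)\,e^{-\lambda_i(t+r-t')}\,dt.
\]
The $k_i$ are adapted, and $\int|k_i|^2\le h\lambda_i^{-2}$ by Young's convolution inequality. By the Burkholder--Davis--Gundy inequality and \eqref{E:modes}, this contribution has $L^q$-norm at most $C_q\Lambda^{1/2-H}h^{1/2}$.

Finally, $\sum_{\lambda_i<\Lambda}c_i\zeta^i_{t+r}$, now including the modes in $b$, has $L^{2q}$-norm at most $C_q\Lambda^{1-H}$. By H\"older's inequality it produces the last term in (ii). Taking $r=0$, or averaging over $r\in[0,\varepsilon]$, proves (ii).
\end{proof}

\section{Existence proofs}\label{S:exist}

\subsection{Measurable coefficients}

\begin{proof}[Proof of Theorem \ref{T:main}(i)]
By scaling and translation we may assume $T=1$ and $g(x)=0$. Put
\[
\psi=g^{-1},\qquad\tilde\sigma=(\nabla g\,\sigma)\circ\psi,\qquad\tilde\rho=(\rho/|\det\nabla g|)\circ\psi.
\]
For a test function $\varphi$ we have $\int\tilde\rho\,\nabla\varphi\,\tilde\sigma=\int\rho\,\nabla(\varphi\circ g)\,\sigma$. Hence $\diverg(\tilde\rho\tilde\sigma)$ is bounded. With standard mollifiers $\phi_k$ at scale $2^{-k}$ let
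\begin{equation}\label{E:molly}
\rho^k=\tilde\rho*\phi_k,\qquad\sigma^k=\big((\tilde\rho\tilde\sigma)*\phi_k\big)/\rho^k.
\end{equation}
These functions are in $\cC_b^\infty$ and satisfy \eqref{E:structure} uniformly in $k$, and $\sigma^k\to\tilde\sigma$ a.e. Let $Z^k$ solve $dZ^k=\sigma^k(Z^k)\,dB$ with $Z^k_0=0$.

Proposition \ref{P:apriori}(ii) with $\Lambda$ comparable to $1/h$ bounds the increments of $I^\varepsilon(f;Z^k)$ in $L^q(\PP)$ by $C_q\|f\|_\infty h^H\log\frac2h$. By Kolmogorov's criterion, their $\cC^\alpha$-norms, $\alpha<H$, have moments bounded uniformly in $k$ and $\varepsilon$. This applies to $Z^k=I^0(\sigma^k;Z^k)$. Along a subsequence, $(Z^k,W,B)$ therefore converges in law to some $(Z,W,B)$, the first and last components in $\cC^\alpha$ for all $\alpha<H$.

The independence of the increments of $W$ after time $t$ from the past of $(Z^k,W)$ passes to the limit. So $W$ is a Brownian motion for the filtration generated by $(Z,W)$. Parts (i) and (iii) of Proposition \ref{P:apriori} also pass to $Z$. In particular, $Z_t$ has a density with the required bound.

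Put $\|f\|_\flat=\int|f|e^{-|y|}dy$ and fix $C_0>0$. We claim that there is a continuous nondecreasing function $\varpi$ with $\varpi(0)=0$ such that
\begin{equation}\label{E:small}
\E\sup_{t\le1}|I^\varepsilon_t(f;Z^k)|\le\varpi(\|f\|_\flat)
\end{equation}
for all $k$, all $\varepsilon\in[0,1]$ and all $f\in\cC_b^\infty$ with $|f|\le C_0$. Indeed, Proposition \ref{P:apriori}(i) and tightness show that $\int_0^1\|f(Z^k_t)\|_{L^4(\PP)}dt\to0$ uniformly as $\|f\|_\flat\to0$. Part (ii) with large $\Lambda$ then gives the claim at each fixed time, and the uniform H\"older bound gives it for the supremum. For $\varepsilon>0$, estimate \eqref{E:small} passes to $Z$. It then extends to Borel $f$, since $Z_t$ has a density.

Let $\psi^k=\psi*\phi_k$ and $F^k=\nabla\psi^k\sigma^k$. Then $F^k\to F:=\sigma\circ\psi$ boundedly and a.e. The chain rule gives $\psi^k(Z^k)-\psi^k(0)=I^0(F^k;Z^k)$. Apply \eqref{E:small} to $F^k-F^l$ and let $k\to\infty$. By continuity of the Young integral,
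\[
\E\sup_{t\le1}|\psi(Z_t)-x-I^0_t(F^l;Z)|\le\varpi(\|F-F^l\|_\flat).
\]
The same bound holds for $I^\varepsilon(F-F^l;Z)$, and $I^\varepsilon(F^l;Z)\to I^0(F^l;Z)$ uniformly a.s. Letting $\varepsilon\to0$ and then $l\to\infty$, we see that $I^\varepsilon(F;Z)\to\psi(Z)-x$ uniformly in probability. Hence $X=\psi(Z)$ is a weak solution. It inherits the H\"older and density bounds because $\psi$ is bi-Lipschitz.
\end{proof}

\subsection{Variability of the solution}

\begin{proof}[Proof of Theorem \ref{T:main}(ii)]
Proposition \ref{P:apriori}(iii) holds for $X$, with a different constant. By monotone convergence it extends to lower semicontinuous $\varphi\ge0$.

Fix $s$ as in the theorem and let $a=n-1+s$, so that $a-\kappa<\frac1H$. Decreasing $\kappa$ if necessary while keeping this inequality, we may assume $\kappa<n-1$. Fix $q>1$ with $qa<n$. For $R_0\ge1$ put
\[
U(y)=\int_{B(x,R_0)}|y-z|^{-a}\,\|D\sigma\|(dz).
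\]
This function is lower semicontinuous. Minkowski's inequality and \eqref{E:moment} give
\[
\|U\mathbf 1_{B(x,r)}\|_q\le Cr^{n/q}\int_{B(x,R_0)}(r+|z-x|)^{-a}\,\|D\sigma\|(dz)\le Cr^{n/q-a+\kappa}.
\]
Choose $\alpha<H$ so close to $H$ that
\[
3\eta:=1-n(H-\alpha)/q-\alpha(a-\kappa)>0.
\]
Apply Proposition \ref{P:apriori}(iii) with $\varphi=U\mathbf 1_{B(x,\theta^\alpha)}$ and $R=\theta^{-\eta}$. By the Borel--Cantelli lemma, a.s.\ $\int_\theta^{2\theta}\varphi(X_t)\,dt\le C\theta^\eta$ for all small dyadic $\theta$. For small $\theta$ we also have $X([0,2\theta])\subset B(x,\theta^\alpha)$, since $X$ is H\"older of an order greater than $\alpha$. Hence $U(X_t)$ is integrable near $t=0$.

On each of the remaining intervals $[\theta,2\theta]$, use $\varphi=U\mathbf 1_{B(x,R_0)}$ and let $R\to\infty$. It follows that $\int_0^1U(X_t)\,dt<\infty$ a.s.\ on the event $X([0,1])\subset B(x,R_0)$. As $R_0$ is arbitrary, $X$ is a.s.\ $(s,1)$-variable.

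Since $\kappa>n-2$, we may take $s>\frac1H-1$. Then $\alpha s+\gamma>1$ for $\alpha,\gamma<H$ close to $H$. The choice of representative of $\sigma$ is irrelevant because $X_t$ has a density. Remark \ref{R:consistent} finishes the proof.
\end{proof}

\subsection{H\"older drivers}

\begin{proof}[Proof of Theorem \ref{T:det}]
Define $\rho^k,\sigma^k$ by \eqref{E:molly} with $\rho,\sigma$ in place of $\tilde\rho,\tilde\sigma$. Both $|\sigma^k(y)-\sigma(y)|$ and $2^{-k}|\nabla\sigma^k(y)|$ are bounded by a constant times the mean of $|\sigma-\sigma(y)|$ over $B(y,2^{-k})$. Hence $\|\sigma^k-\sigma\|_1\le C2^{-k}$ and $\|\nabla\sigma^k\|_1\le C$, and $\sigma^k$ converges to the approximate limit of $\sigma$ wherever it exists. Let $Y^k\to Y$ uniformly, with $Y^k$ smooth and $[Y^k]_\gamma\le[Y]_\gamma$. The flow $X^k_t(x)$ of $\dot X=\sigma^k(X)\dot Y^k$ preserves $\rho^k\,dx$.

Write $\|f\|_*=\|f\|_\infty+\|\nabla f\|_1$. Let $G$ be the least constant such that
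\[
\|f(X^k_{t+h})-f(X^k_t)\|_{L^1(dx)}\le Gh^\gamma\|f\|_*
\]
for all smooth $f$ and all $t,h$. It is finite because $Y^k$ is smooth. Let $\|f\|_*\le1$, let $f_r$ be the mollification of $f$ at scale $r$, and put $F=\nabla f_r\,\sigma^k$. Then $\|f-f_r\|_1\le r$, $\|F\|_1\le C$ and $\|F\|_*\le C/r$. Young's estimate for the $L^1$-valued integral $\int_t^{t+h}F(X^k)\,dY^k$ gives
\[
\|f(X^k_{t+h})-f(X^k_t)\|_1\le Cr+Ch^\gamma+C_1r^{-1}Gh^{2\gamma}.
\]
With $r=2C_1h^\gamma$ we get $G\le C+G/2$. So $G$ is bounded uniformly in $k$.

Choose $1-\gamma<\beta'<\beta<\gamma$ with $1-(1-\gamma)/\beta'\ge\alpha$. The function $U(y)=\int_{B(y,1)}|y-z|^{-n+1-s}\|D\sigma\|(dz)$ is integrable and lower semicontinuous. By the above, the functions
\[
\Theta_k(x)=[\sigma^k(X^k(x))]_{\beta,1}+\int_0^T\Big(U+\sum_{l\ge1}2^{l/2}|\sigma^l-\sigma|\Big)(X^k_t(x))\,dt
\]
are bounded in $L^1(\R^n)$. By Fatou's lemma, for a.e.\ $x$ there is a subsequence along which $\Theta_k(x)$ is bounded. Fix such an $x$ and such a subsequence.

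Split $Y^k$ into its mollification at scale $r$ and a remainder. Applying \eqref{E:Zahle} to the remainder with H\"older exponent $1-\beta'$ gives
\[
|X^k_{t+h}-X^k_t|\le C(hr^{\gamma-1}+r^{\gamma+\beta'-1}).
\]
With $r=h^{1/\beta'}$ this bounds $X^k$ in $\cC^\alpha$. Pass to a uniform limit $X\in\cC^\alpha$. It is $(s,1)$-variable by Fatou's lemma.

For $k\ge l$ we have $\|\sigma^k(X^k)-\sigma^l(X^k)\|_{L^1(0,T)}\le C2^{-l/2}$. Moreover $\sigma^l(X^k)\to\sigma^l(X)$ as $k\to\infty$, and $\sigma^l(X)\to\sigma(X)$ a.e.\ by variability. Thus $\sigma^k(X^k)\to\sigma(X)$ boundedly and in $L^1(0,T)$. By interpolation the convergence also holds in $[\cdot]_{\beta',1}$. Now \eqref{E:Zahle} allows us to pass to the limit in the equation. Finally, $2-\frac1\gamma>1-\gamma$ exactly if $\gamma>\frac{\sqrt5-1}2$, and then we can choose $\alpha s>1-\gamma$.
\end{proof}

\section{Nonexistence proof}\label{S:counter}

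\subsection{The coefficient}

Let $\vartheta$ be the polar angle in $\R^2$, and let $e_1=(-\sin\vartheta,\cos\vartheta)$ and $e_2=-y/|y|$. Fix $\chi\in\cC_c^\infty((1,6))$ with $\chi=1$ on $[2,5]$. For a positive integer $m$ put
\[
h_m(y)=\chi(|y|/m)\big[\cos(m\vartheta)(e_1\otimes e_2+e_2\otimes e_1)+\sin(m\vartheta)\,e_2\otimes e_2\big].
\]
Each derivative of $h_m$ is bounded uniformly in $m$. Choose $\nu$ with $\delta<\nu<\frac{1-H}{2H}$, taking $\nu=2\delta$ if $\delta<\frac{1-H}{4H}$. Set $a_m=m^{-\nu}$ and $\ell_m=m^{-\nu/\delta}$, so that $m\ell_m\to0$, and define
\[
\sigma=I+\sum_ma_m\,h_m(\cdot/\ell_m).
\]
The sum runs over a sequence of integers that starts so late and grows so fast that $|\sigma-I|\le\varepsilon$, the annuli $\{m\ell_m\le|y|\le6m\ell_m\}$ are disjoint, and $\sum a_m^{1/2}<\infty$.

Since $a_m=\ell_m^\delta$, the coefficient is $\delta$-H\"older, and $\sigma(0)=I$. The gradient of the $m$th summand has $L^1$-norm at most $Ca_mm^2\ell_m$, which equals $Ca_m$ if $\nu=2\delta$. In that case $\nabla\sigma\in L^1$, and \eqref{E:moment} holds at $0$ with $\kappa=\nu/2$, because $m\ell_m=1/m$.

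\subsection{Solutions cannot cross the annuli}

\begin{proof}[Proof of Theorem \ref{T:counter}]
Suppose that $X$ is a weak solution started at $0$. We show that
\begin{equation}\label{E:goal}
\PP\Big(\sup_{t\le T}|X_t|\ge4m\ell_m\Big)\to0
\end{equation}
along the chosen sequence. Then $X\equiv0$ a.s., so $I^\varepsilon(\sigma;X)\to B\ne0$, which is a contradiction.

Along a subsequence, $I^\varepsilon(\sigma;X)$ converges uniformly a.s. On each compact time interval on which $X\ne0$, its increments converge to Young integrals. So on such intervals $X$ solves the Young equation and is H\"older of every order less than $H$.

Rescale space by $\ell_m$ and time by $\ell_m^{1/H}$, keeping the names $X,B,\cF_t$. The time horizon $T_m$ is polynomial in $m$. On $\{m\le|y|\le6m\}$ the coefficient is now $I+ah$, with $a=a_m$ and $h=h_m$. By the choice of $\nu$ there is $\lambda$ with $\frac{2\nu}{1-H}<\lambda<1+2\nu$. Put $L=\lceil m^\lambda\rceil$ and $J=\lceil m^\eta\rceil$. Below, exponents $C$ do not depend on $\eta$, and we take $\eta>0$ so small that
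\begin{equation}\label{E:scales}
aJ^C=o(1),\qquad J^CL^H=o(a^2L),\qquad a^2L=o(m).
\end{equation}
Let $\mathbb A=\{\frac52m\le|y|\le\frac92m\}$ and fix $\gamma\in(\frac12,H)$. By Gaussian concentration and a union bound, the following holds on $[0,T_m+J+1]$ with probability tending to one:
\begin{equation}\label{E:good1}
[B]_\gamma\le J\text{ on all intervals of length }J+1,\qquad|B_t-B_u|\le JL^H\text{ for }|t-u|\le L.
\end{equation}

\emph{Step 1. Expansion.} Suppose that $y=X_{t_0}\in\mathbb A$. Freeze $e_1,e_2$ at $y$, and let $\beta^1,\beta^2$ be the coordinates of $\beta_t=B_{t_0+t}-B_{t_0}$ in this frame. Put $k=m/|y|\in[\frac29,\frac25]$ and define real processes by
\[
\mathsf c_t+i\mathsf s_t=e^{i(m\vartheta(y)+k\beta^1_t)},\qquad P_t=\int_0^t\mathsf c\,d\beta^2.
\]
Let $Z^{(1)}$ and $Z^{(2)}$ start at zero and satisfy
\[
dZ^{(1)}=e_1\,\mathsf c\,d\beta^2+e_2(\mathsf c\,d\beta^1+\mathsf s\,d\beta^2),\qquad
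dZ^{(2)}=kP\big[-e_1\,\mathsf s\,d\beta^2+e_2(\mathsf c\,d\beta^2-\mathsf s\,d\beta^1)\big].
\]
We claim that under \eqref{E:good1}, for $t\le\min(J+1,T_m-t_0)$,
\begin{equation}\label{E:expansion}
X_{t_0+t}=y+\beta_t+aZ^{(1)}_t+a^2Z^{(2)}_t+O(a^3J^C),\qquad|X_{t_0+t}-y|\le J^C.
\end{equation}
Let $Z$ solve $Z=a\int_0^\cdot h(y+\beta+Z)\,d\beta$. In the norm of $\cC^\gamma([0,J+1])$, Young's estimate gives $\|Z\|\le aJ^C(1+\|Z\|)$, hence $\|Z\|\le2aJ^C$. So $y+\beta+Z$ stays in the region where $\chi(|\cdot|/m)=1$. It equals $X_{t_0+\cdot}$ by uniqueness for smooth coefficients.

Since $h$ has bounded third derivatives, $h(y+\beta+Z)=h(y+\beta)+\nabla h(y+\beta)Z+O(a^2J^C)$ in $\cC^\gamma$. For $|w|\le J^C$, freezing the frame in $h(y+w)$ and replacing the phase by $m\vartheta(y)+k\,w\cdot e_1$ causes an error $O(J^C/m)$ in $\cC^2$, and $1/m\le a^2$. Inserting this in the equation gives first $Z=aZ^{(1)}+O(a^2J^C)$ and then \eqref{E:expansion}, as $Z^{(1)}\cdot e_1=P$.

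\emph{Step 2. The drift.} Let $t_0$ be an integer and write $\E_0=\E[\,\cdot\,|\cF_{t_0}]$. Decompose $\beta=\bar\beta+\tilde\beta$, where $\bar\beta=\E_0\beta$ and $\tilde\beta_t=c_H\int_0^t(t-v)^{H-1/2}dW_{t_0+v}$. The derivative $\bar\beta'_t$ is Gaussian of size $t^{H-1}$. By scaling and Gaussian concentration, with probability tending to one we have for all integers $t_0\le T_m$
\begin{equation}\label{E:good2}
\sup_{[J/2,J+1]}|\bar\beta'|\le J^{(H-1)/2},\qquad\int_0^{J+1}|\bar\beta'|\,dt\le J.
\end{equation}
We show that under \eqref{E:good2}, uniformly in $y\in\mathbb A$,
\begin{equation}\label{E:drift}
\E_0\big[aZ^{(1)}+a^2Z^{(2)}\big]_J^{J+1}=a^2\big(k\,\mathfrak d(k)\,e_2+o(1)\big),
\end{equation}
where
\[
\mathfrak d(k)=\frac{H(2H-1)}2\int_0^\infty v^{2H-2}e^{-k^2v^{2H}/2}\,dv>0.
\]

Given $\cF_{t_0}$, the coordinates $\tilde\beta^1,\tilde\beta^2$ are independent centered Gaussian processes. For $u<t$, the mixed derivative of their covariance is
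\[
\mathfrak r(t,u)=c_H^2(H-\tfrac12)^2\int_0^u(t-v)^{H-3/2}(u-v)^{H-3/2}dv.
\]
It lies between $0$ and $H(2H-1)(t-u)^{2H-2}$, and tends to the latter as $u\to\infty$ with $t-u$ fixed. Likewise $\Var(\tilde\beta^1_t-\tilde\beta^1_u)$ is at least $c(t-u)^{2H}$ and tends to $(t-u)^{2H}$. Also $\Var(\tilde\beta^1_t+\tilde\beta^1_u)\ge\Var\tilde\beta^1_t=ct^{2H}$. It follows that $|\E_0(\mathsf c_t+i\mathsf s_t)|\le e^{-ct^{2H}}$ and
\begin{equation}\label{E:two}
\E_0[\mathsf c_u(\mathsf c_t+i\mathsf s_t)]=\tfrac12\exp\Big(ik(\bar\beta^1_t-\bar\beta^1_u)-\tfrac{k^2}2\Var(\tilde\beta^1_t-\tilde\beta^1_u)\Big)+O(e^{-ct^{2H}}).
\end{equation}
In particular, the left side of \eqref{E:two} is $O(e^{-c(t-u)^{2H}})$.

Since $\mathsf c\,d\beta^1=k^{-1}d\mathsf s$, and $\tilde\beta^2$ is independent of $\beta^1$, the increment of $Z^{(1)}$ over $[J,J+1]$ has conditional mean $O(e^{-cJ^{2H}})=o(a)$. Conditioning on $\beta^1$ and passing to the limit in Riemann sums gives
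\[
\E_0\int_J^{J+1}P(\mathsf c+i\mathsf s)\,d\beta^2=\int_J^{J+1}\!\!\int_0^t\E_0[\mathsf c_u(\mathsf c_t+i\mathsf s_t)]\Big(\mathfrak r(t,u)+(\bar\beta^2)'_u(\bar\beta^2)'_t\Big)\,du\,dt.
\]
By \eqref{E:good2} and \eqref{E:two}, the range $u<J/2$ and the term with $\bar\beta'$ contribute $o(1)$. By dominated convergence in $t-u$, the rest equals $\mathfrak d(k)+o(1)$. In particular its imaginary part is $o(1)$. The remaining term in $Z^{(2)}$ is
\[
-k\int_J^{J+1}P\,\mathsf s\,d\beta^1=\big[P\mathsf c\big]_J^{J+1}-\int_J^{J+1}\mathsf c^2\,d\beta^2.
\]
Here $\E_0[P_t\mathsf c_t]=\int_0^t\E_0[\mathsf c_u\mathsf c_t](\bar\beta^2)'_u\,du=o(1)$ for $t=J,J+1$, and the last integral has conditional mean $O(J^{(H-1)/2})$. This proves \eqref{E:drift}.

\emph{Step 3. Fluctuations.} For integers $J\le j\le T_m$, let $D_j=[aZ^{(1)}+a^2Z^{(2)}]_J^{J+1}$, computed with $t_0=j-J$, if $X_{j-J}\in\mathbb A$. Let $D_j=0$ otherwise. Then $D_j$ is $\cF_{j+1}$-measurable and $\|D_j\|_{L^q(\PP)}\le C_qJ^C$ for all $q$.

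Within each residue class modulo $J+1$, the variables $D_j-\E[D_j|\cF_{j-J}]$ are martingale differences. By Burkholder's inequality, their sum over at most $L$ consecutive indices has $L^q$-norm at most $C_qJ^C\sqrt L$. Take $q$ large and increase $C$ by one. Markov's inequality and a union bound show that, with probability tending to one, all these sums satisfy
\begin{equation}\label{E:good3}
\Big|\sum_j\big(D_j-\E[D_j|\cF_{j-J}]\big)\Big|\le J^C\sqrt L.
\end{equation}

\emph{Step 4. Conclusion.} Assume \eqref{E:good1}, \eqref{E:good2} and \eqref{E:good3}, and let $m$ be large. Suppose that $|X|$ reaches $4m$ for the first time at $t_*\le T_m$. Let $j_0-1$ be the last integer in $[0,t_*]$ at which $|X|\le3m$. Then $|X|$ equals $3m$ at some time in $[j_0-1,\min(j_0,t_*)]$. By \eqref{E:expansion}, $j_0<t_*$ and $|X_{j_0}|\le3m+J^C$. Moreover $X_j\in\mathbb A$ for all integers $j\in[j_0,t_*]$.

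Let $j_0\le j_1\le j_2\le\min(j_1+L,t_*)$ be integers, and put $k_j=m/|X_{j-J}|$. The first $J$ steps after $j_1$ move $X$ by at most $J^C$. Combining \eqref{E:expansion}, \eqref{E:drift} and \eqref{E:good3} for the other steps gives
\[
X_{j_2}-X_{j_1}=a^2\sum_{j=j_1+J}^{j_2-1}\big(k_j\,\mathfrak d(k_j)\,e_2(X_{j-J})+o(1)\big)+O(J^CL^H).
\]
By \eqref{E:scales} this is $o(m)$. Hence $e_2(X_{j-J})=e_2(X_{j_1})+o(1)$ in the sum. The vector $e_2$ points inward and $k\,\mathfrak d(k)$ is bounded below, so \eqref{E:scales} also gives $|X_{j_1+L}|<|X_{j_1}|$ whenever $j_1+L\le t_*$.

Taking $j_1=j_0,j_0+L,\dots$ we find $|X_j|\le3m+o(m)$ for all integers $j\in[j_0,t_*]$. By \eqref{E:expansion}, $|X_{t_*}|\le3m+o(m)$, which is impossible. This proves \eqref{E:goal}.
\end{proof}

\appendix

\section{Divergence-free fields near a cone}\label{S:div}

Let $d\ge2$. For $U\in\R^{d\times d}$ let $|U|$ be the Euclidean norm and $\Psi_0(U)=\min_{|\xi|=1}\langle U\xi,\xi\rangle$. For $\epsilon>0$ put $\mathcal K_\epsilon=\{U:\Psi_0(U)\ge2\epsilon|U|\}$.

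\begin{lemma}\label{L:cone}
There are $p\in(1,2)$ and $C$, depending only on $d$ and $\epsilon$, such that every divergence-free $U\in L^p(\R^d,\R^{d\times d})$ satisfies $\|U\|_p\le C\|\dist(U,\mathcal K_\epsilon)\|_p$.
\end{lemma}

\begin{proof}
The function $\Psi_0$ is concave and $1$-homogeneous. Average $\Psi_0\circ R$ against a smooth probability density on linear maps $R$ of $\R^{d\times d}$ close to the identity. This gives a concave $1$-homogeneous $\Psi_1$, smooth away from $0$, with $|\Psi_1-\Psi_0|\le\frac\epsilon2|\cdot|$. Put
\[
\Psi=\Psi_1-\epsilon|\cdot|,\qquad F(U)=|U|^{p-1}\Psi(U).
\]
We claim that for $p$ close to $1$ and $U\ne0$,
\begin{equation}\label{E:concave}
\sum_{j=1}^dD^2F(U)[A_j,A_j]\le0\qquad\text{whenever }\sum_j(A_j)_{jk}=0\text{ for all }k.
\end{equation}
We may assume $|U|=1$. Write $A_j=a_jU+P_j$ with $P_j\perp U$. We have $D^2\Psi(U)[P_j,P_j]\le-\epsilon|P_j|^2$, so homogeneity gives
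\[
D^2F(U)[A_j,A_j]\le(p-1)\big(p\Psi(U)a_j^2+C|a_j||P_j|+C|P_j|^2\big)-\epsilon|P_j|^2.
\]
If $\Psi(U)\le-\epsilon/4$, the bracket is at most $C_\epsilon|P_j|^2$. Otherwise $\Psi_0(U)\ge\epsilon/4$, so $U$ has a bounded inverse. The constraint $\sum_ja_jU_{jk}=-\sum_j(P_j)_{jk}$ then gives $\sum a_j^2\le C_\epsilon\sum|P_j|^2$. In both cases \eqref{E:concave} holds if $p-1$ is small.

Since $F\in W^{2,1}_{\loc}$ and the constraint does not involve $U$, inequality \eqref{E:concave} holds everywhere for mollifications of $F$. Let $U$ now be a divergence-free field in $L^p$ and $U_t=e^{t\Delta}U$. Taking $A_j=\partial_jU_t$ and removing the mollification, we get $(\partial_t-\Delta)F(U_t)\ge0$ in the sense of distributions.

The map $t\mapsto F(U_t)$ is continuous in $L^1$, so testing with cutoffs shows that $\int F(U_t)$ is nondecreasing. It tends to $0$ as $t\to\infty$, because $\|U_t\|_p\to0$. Hence $\int F(U)\le0$. Finally, $\Psi$ is Lipschitz and $\Psi\ge\frac\epsilon2|\cdot|$ on $\mathcal K_\epsilon$, so
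\[
F(U)\ge\tfrac\epsilon2|U|^p-C|U|^{p-1}\dist(U,\mathcal K_\epsilon).
\]
H\"older's inequality gives the result.
\end{proof}

\begin{corollary}\label{C:cone}
Let $\mathbf T,\mathbf E,\mathbf g\in L^p(\R^d)$, with $\mathbf T$ taking values in $\mathcal K_\epsilon$ and $\diverg\mathbf T=\diverg\mathbf E+\mathbf g$. Then
$\|\mathbf T\|_p\le C\big(\|e^\Delta\mathbf T\|_p+\|\mathbf E\|_p+\|\mathbf g\|_p\big)$.
\end{corollary}

\begin{proof}
The field $U=(1-e^\Delta)(\mathbf T-\mathbf E)+\int_0^1(\partial_je^{t\Delta}\mathbf g_k)_{jk}\,dt$ is divergence-free. The norm $\|U-\mathbf T\|_p$ is bounded by the right side of the claim, and $\dist(U,\mathcal K_\epsilon)\le|U-\mathbf T|$.
\end{proof}

\section{Gaussian estimates}

Let $\mu,S,\Gamma,v$ be as in Section \ref{S:apriori}, and let $Q=e^{-\tau S}$. Then $Qu(z)=\E u(z')$, where $z'_i=e^{-\lambda_i\tau}z_i+s_iG_i$, $s_i^2=1-e^{-2\lambda_i\tau}$, and the $G_i$ are independent standard Gaussian vectors. The following standard bounds do not depend on the number of variables.

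\begin{lemma}\label{L:Gauss}
Let $1<p\le2$, let $z$ have law $\mu$, and let $u\in W^{1,p}(\mu)$. Put $\mathcal G=\|\Gamma(u)^{1/2}\|_p$. Then:
\begin{enumerate}
\item[(i)] $\|Qu-u\|_p\le\|u(z')-u(z)\|_p\le\sqrt{2\tau}\,\mathcal G$;
\item[(ii)] $\|QSu\|_p\le(2\tau)^{-1/2}\mathcal G$;
\item[(iii)] $\|Q(vu)-Qv\,Qu\|_p\le\big(\sum c_i^2\min(2\tau,1/\lambda_i)\big)^{1/2}\mathcal G$;
\item[(iv)] for $w=\sum a_iz_i$ and $\varphi\in W^{1,2}(\mu)$,
\[
\int|w|^2\varphi^2\,d\mu\le2n\sum a_i^2\int\varphi^2\,d\mu+4\sum\frac{a_i^2}{\lambda_i}\int\Gamma(\varphi)\,d\mu.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By density we may assume that all functions are smooth with compact support.

(i) We use the rotation argument of Maurey and Pisier, \cite{Pisier}. Let $\theta_i\in[0,\frac\pi2]$ satisfy $\cos\theta_i=e^{-\lambda_i\tau}$, so that $\theta_i^2\le2\lambda_i\tau$. Put $z_i(r)=\cos(r\theta_i)z_i+\sin(r\theta_i)G_i$. Given $z(r)$, the derivative of $u(z(r))$ in $r$ is centered Gaussian with variance $\sum\theta_i^2|\nabla_{z_i}u|^2\le2\tau\Gamma(u)$. Integrating over $r\in[0,1]$ gives the second inequality. The first is Jensen's inequality.

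(ii) We have $\nabla_{z_i}Q\varphi=e^{-\lambda_i\tau}s_i^{-1}\E[G_i\varphi(z')]$. Bessel's inequality gives $\Gamma(Q\varphi)\le Q(\varphi^2)/(2\tau)$. Since $p'\ge2$,
\[
\Big|\int\varphi\,QSu\,d\mu\Big|\le\mathcal G\,\|\Gamma(Q\varphi)^{1/2}\|_{p'}\le(2\tau)^{-1/2}\mathcal G\,\|\varphi\|_{p'}.
\]

(iii) Integration by parts gives $Q(vu)-Qv\,Qu=\sum c_is_i^2\,Q\nabla_{z_i}u$. Apply the Cauchy--Schwarz inequality and $s_i^4/\lambda_i\le\min(2\tau,1/\lambda_i)$.

(iv) Integration by parts gives $\int|w|^2\varphi^2=n\sum a_i^2\int\varphi^2+2\int\varphi\,w\cdot\sum a_i\nabla_{z_i}\varphi$. The last term is at most $\frac12\int|w|^2\varphi^2+2\sum\frac{a_i^2}{\lambda_i}\int\Gamma(\varphi)$.
\end{proof}

\end{document}
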